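# The sharp range of the touchdown conjecture for the free boundary MEMS problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escher, Laurençot and Walker conjectured that every finite-time singularity of the free boundary model of an electrostatically driven membrane is a touchdown on the ground plate. We prove that this holds if and only if $\lambda\varepsilon^2\le A$. Here $\lambda$ is the voltage parameter, $\varepsilon$ is the aspect ratio, and $A$ is a universal constant defined by an ODE. Above the threshold, an open set of even initial data leads to a self-similar collapse onto the side walls, at positive distance from the plate. We also prove that all solutions become singular in finite time whenever there is no steady state.

## 1. Introduction

The deflection $u(t,x)$, $|x|<1$, and the electrostatic potential $\psi$ satisfy
$$
\begin{aligned}
&u_t-u_{xx}=-\lambda(\varepsilon^2\psi_x^2+\psi_z^2)\big|_{z=u},\qquad u(t,\pm1)=0,\\
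&\varepsilon^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\{-1<z<u\},\qquad \psi=\frac{1+z}{1+u}\ \text{ on the boundary.}
\end{aligned}\tag{1.1}
$$

We use the following facts from [3, Theorem 1.1 and Proposition 2.1 of the arXiv version]. Fix $q>2$. Every $u^0\in W^2_q$ with $u^0(\pm1)=0$ and $u^0>-1$ generates a unique maximal solution
$$u\in C([0,T),W^2_q)\cap C^1([0,T),L_q),\qquad \psi(t)\in W^2_2 .$$
Evenness is preserved, and the force is a continuous map from $W^2_q$ to $L_2$. If $T<\infty$, then either $\inf_{t<T,\,x}u=-1$, which we call *touchdown*, or $\|u(t)\|_{W^2_q}$ is unbounded.

### Previous results

Escher, Laurençot and Walker [3] proved that $T<\infty$ for large $\lambda$ and $u^0\le0$. They wrote: "we strongly believe that finite time touchdown occurs in the present model as well when $T_m^\varepsilon$ is finite." Laurençot and Walker [12] removed the sign condition but could not exclude norm blow-up. For $u^0\le0$, their proof gives $T<\infty$ when
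$$\sqrt\lambda>(1+\pi^2\varepsilon^2/2)\big(1+\pi^2(1+\varepsilon^2)/4\big).\tag{1.2}$$

The same alternative is left undecided for the model with curvature [2] and for Schmitz's soap film bridge [14], which prompted this work. Norm blow-up has been excluded when a fourth-order bending term is added [10, 13]. For the local equation obtained at $\varepsilon=0$, touchdown is well understood [6]. See [11] for a survey. To my knowledge, neither alternative had been shown to occur for (1.1).

### New results

Among the solutions of
$$W''-\tfrac\xi2W'+\frac{W^2}{\xi^2}=0,\qquad W(0)=0,\qquad W'>0\text{ on }[0,\infty),\tag{1.3}$$
let $W$ be the one with the largest $W'(0)$, and put $A=W(\infty)$. Lemma 2.1 shows that $W$ exists and that $2/3<A<\infty$. A rough numerical integration, not used below, suggests $A\approx1.3$.

**Theorem 1.** Let $\lambda,\varepsilon>0$.

**(a)** If $\lambda\varepsilon^2\le A$, every solution with $T<\infty$ touches down.

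**(b)** If $\lambda\varepsilon^2>A$, fix $\alpha$ with $A/(\lambda\varepsilon^2)<\alpha<1$. There is a relatively open set of even initial data, containing smooth nonpositive functions, for which $T<\infty$ and $u\ge-\alpha$ up to time $T$. For these solutions, locally uniformly in $\xi\geq0$,
$$u\big(t,\pm(1-\xi\sqrt{T-t})\big)\longrightarrow-\frac{W(\xi)}{\lambda\varepsilon^2}\qquad(t\uparrow T).$$

**(c)** Every solution with $T<\infty$ and no touchdown satisfies $\|u_x(t)\|_2\asymp(T-t)^{-1/4}$ as $t\uparrow T$.

**Theorem 2.** If (1.1) has no steady state, then every solution has $T<\infty$. If also $\lambda\varepsilon^2\le A$, every solution touches down in finite time.

Steady states are nonpositive, so (1.2) excludes them. For example, every solution touches down if $\varepsilon\le1/10$ and $14\le\lambda\le2/(3\varepsilon^2)$.

We do not treat the curvature models [2, 14]. Nor do we decide which singularity the datum $u^0=0$ produces when $\lambda\varepsilon^2>A$.

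### Normalization and method

Put $\mu=\lambda\varepsilon^2$ and $L=2\lambda\varepsilon$. Take $\lambda\varepsilon(x+1)$ and $\lambda^2\varepsilon^2t$ as the new $x$ and $t$, and set $y=-\mu z$, $w=-\mu u$, $v=\mu(1-\psi)$. Then
$$w_t=w_{xx}+g,\qquad w(0,t)=w(L,t)=0,\qquad g=|\nabla v(x,w)|^2 .$$
Here $v$ is harmonic in $\Omega=\{0<x<L,\ w<y<\mu\}$. It vanishes on the graph and equals $y$ on the *walls* $x=0,L$ and on the *plate* $y=\mu$. Absence of touchdown means that, for some $\kappa>0$,
$$w\le\mu-\kappa.\tag{G}$$
Constants may depend on $\mu,L,q,\kappa$. The letters $u$ and $z$ are now free.

A steep membrane and the adjacent wall form a thin capacitor with field $w/x$. This suggests the scale-invariant equation
$$u_t=u_{xx}+u^2/x^2,\tag{1.4}$$
which has the bounded singular solution $W(x/\sqrt{T-t})$. That solution stays away from the plate exactly when $\mu>A$. In terms of $u/x$, (1.4) is a radial Hardy–Hénon equation, whose similarity solutions were studied by Filippas and Tertikas [4].

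Equation (1.4) is valid only where the membrane is not shielded from the wall by another part of itself. The true limit problem is nonlocal. We derive it from convexity of the electrostatic energy (§§3, 5) and control the shielded regions in §§6–7. There we use similarity variables [7], auxiliary functions of Friedman–McLeod type [5], and the sliding method [1].

## 2. The profile

For $s\in\mathbb R$, let $Z=Z_s$ solve
$$Z''-\tfrac s2xZ'+Z^2/x^2=0,\qquad Z(0)=0,\quad Z'(0)=1.$$
Since $Z(x)/x=\int_0^1Z'(\theta x)\,d\theta$, a contraction argument for $Z'$ gives a unique solution. It is smooth up to $0$, depends continuously on $s$, and satisfies $Z=x-x^2/2+O(x^3)$. On the initial interval where $Z'>0$, define $f_s$ by $xZ'=f_s(Z)$, and let $V_s$ be the supremum of $Z$ there.

**Lemma 2.1.** There is $s_*>0$ with the following properties.

1. For $s<s_*$, $Z_s$ has a first critical point, and $V_s$ is continuous in $s$. For $s<0$ we have $f_s(y)\le y-y^2/2+sy^3/6$.
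2. $W(\xi)=Z_{s_*}(\xi/\sqrt{s_*})$ solves (1.3). Its limit $A$ lies in $(2/3,\infty)$, and $\xi^2(A-W)\to A^2$, $\xi^3W'\to2A^2$.
3. On $(0,A)$, the function $f=f_{s_*}$ satisfies $(f/y)'<0$, $|f'|\le2$, $f''\le C$, and $p:=f'-2f/y+2>0$.

*Proof.* While $Z'>0$, put
$$k=xZ'/Z,\qquad m=Z/k,\qquad\omega=1+sx^2/2-m-k,\qquad p=\omega+2-k.$$
Let a dot denote $x\,d/dx$. Then $f_s'=k+\omega$, $(1/Z)^{\cdot}=-1/m$, and
$$
\begin{aligned}
\dot k&=k\omega,&\dot\omega&=(m-k)\omega+sx^2-Z,\\
\dot m&=m(2-p),&\dot p&=(2+m-2k)p-2(1-k)(3-k).
\end{aligned}
$$
For small $x>0$ we have $\omega<0<p$. While this holds,
$$k<1,\qquad sx^2/2<m<3+sx^2/2,\tag{2.1}$$
so $Z'$ cannot vanish.

Since $p-\omega>1$, only one of $p,\omega$ can reach zero first. If $p$ does, then $\dot p<0$. If $\omega$ does, then $sx^2\ge Z$, and $\omega$ becomes positive at once because $Z/x^2$ is decreasing. The corresponding parameter sets $S_-$ and $S_+$ are therefore open and disjoint, and $S_+\subset(0,\infty)$.

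Every $s\le0$ lies in $S_-$. Otherwise (2.1) would give $(1/Z)^{\cdot}<-1/3$ forever.

For $s\in S_-$, $p$ remains negative after its zero, and $k<1$. If $Z'$ never vanished, we would get $p\to-\infty$, then $m/x^2\to\infty$, and eventually $\dot m\ge m^2/2$. This is impossible, so $Z$ has a critical point. It is nondegenerate by the ODE.

As $s\to\infty$, $\sqrt s\,Z_s(x/\sqrt s)$ converges to $\int_0^xe^{y^2/4}dy$, for which $k>1$. So large $s$ are not in $S_-$. Let $s_*$ be the least number outside $S_-$. For $s<0$, the inequalities $x\ge Z$ and $m\ge Z$ give $f_s'(y)\le1+sy^2/2-y$. This proves 1.

By openness $s_*\notin S_+$, so $\omega<0<p$ for all $x$ when $s=s_*$. If $Z\to\infty$, then (2.1) and $(1/Z)^\cdot=-1/m$ give $Z\sim s_*x^2$, contradicting $Z\le x$. Thus $A<\infty$, and the same relations give the asymptotics.

Initially $k+Z>1$. At a point with $k+Z=1$ and $k\ge1/2$ we would have
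$$(k+Z)^\cdot=k\big(s_*x^2/2+Z(2-1/k)\big)>0.$$
So $Z>1/2$ when $k=1/2$. Integrating $-d\log Z/dk>1/(2-k)$ over $0<k<1/2$ gives $A>2/3$.

In 3, only the bound on $f''$ remains. We have $mp\le6$: otherwise $\dot p\ge mp-6$ and $\dot m>0$ force $p\to\infty$, whereas $p<2$. Hence
$$ff''=\dot p+2\dot k\le2p+8k\le(12/Z+8)k.$$
Since $f=kZ$ and $f$ is smooth at $0$, the bound follows. ∎

## 3. The electrostatic energy

For Lipschitz $w<\mu$ vanishing at $0$ and $L$, put
$$E=\int_\Omega|\nabla v|^2,\qquad N=\int_0^Lw_x^2,\qquad\Lambda=E-N/2.$$
Cauchy–Schwarz on vertical lines, and the competitor $\tilde v=\mu(y-w)/(\mu-w)$, give
$$\int_0^L\frac{\mu^2}{\mu-w}\le E\le\int_0^L\frac{\mu^2(1+w_x^2/3)}{\mu-w}.\tag{3.1}$$

Now let $w\in W^2_q$. The following fields are divergence free (for the third, compare [2]):
$$(2v_xv_y,\ v_y^2-v_x^2),\qquad(v_x^2-v_y^2,\ 2v_xv_y),\qquad\big(2v_x(v_y-1),\ (v_y-1)^2-v_x^2\big).$$
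On the graph $v_x=-w_xv_y$. Their outward fluxes there, per unit $dx$, are $-g$, $gw_x$, and $w_x^2-(1+w_x^2)(v_y-1)^2$. For Lipschitz $\zeta(x,y)$ vanishing on the walls and plate, and $\phi(x)$ vanishing at $0,L$, we obtain
$$\int\zeta(x,w)g\,dx=-\int_\Omega\big(2v_xv_y\zeta_x+(v_y^2-v_x^2)\zeta_y\big),\tag{3.2}$$
$$\int\phi gw_x\,dx=\int_\Omega\phi'(v_x^2-v_y^2).\tag{3.3}$$
The third field has no flux through the walls. So for every Lipschitz $\zeta\ge0$,
$$\int\zeta g\,dx\le\int\zeta(2+4w_x^2)\,dx+2\int_{y=\mu}\zeta(v_y-1)^2+C\int_\Omega(1+|\nabla v|^2)|\nabla\zeta|.\tag{3.4}$$
Under (G), the maximum principle gives $0\le v_y\le\mu/\kappa$ on the plate. Taking $\zeta=1$ and using (3.1),
$$E+\|g\|_1\le C(1+N).\tag{3.5}$$

**Lemma 3.1.** $E$ is convex. If $w\in W^2_q$, and $\phi$ is Lipschitz with $\phi(0)=\phi(L)=0$ and $w+\phi<\mu$, then
$$E(w+\phi)\ge E(w)+\int g\phi.\tag{3.6}$$

*Proof.* Comparing $v$ with its vertical translates gives $v_y\ge0$, hence $v_y>0$ in $\Omega$. Let $Y(x,\cdot)$ be the inverse of $v(x,\cdot)$. Then
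$$E=\int_0^L\!\!\int_0^\mu\frac{1+Y_x^2}{Y_s}\,ds\,dx,$$
and the integrand is convex. The boundary values are $Y=w$ at $s=0$ and $Y=s$ on the other three sides. A convex combination of two such $Y$ therefore defines a competitor for the corresponding combination of graphs. This proves convexity.

Transport $v$ by $(x,y)\mapsto(x,y+h\phi(x)\chi(y))$, where $\chi=1$ near the graph and $\chi=0$ near the plate. By (3.2), this competitor gives $E(w+h\phi)\le E(w)+h\int g\phi+o(h)$ for both signs of $h$. Convexity now yields (3.6). ∎

Applying (3.6) in both directions between two times shows that, along solutions,
$$\Lambda'=\|w_t\|_2^2.\tag{3.7}$$

For a continuous $u$ on $[0,\infty)$ with $u(0)=0$, define
$$\bar u(x)=\max_{[0,x]}u,\qquad X(y)=\inf\{x:u(x)\ge y\},$$
$$E_0(u)=\int_0^\infty\frac{y^2}{X(y)}\,dy=\int_0^\infty\frac{\bar u^3}{3x^2}\,dx.$$
Split $w$ into $w^1(x)=w(\min\{x,L/2\})$ and $w^2(x)=w(L-\min\{x,L/2\})$, with associated functions $X_1,X_2$. For $y>0$, let $\beta=-y/X_1(y)$ where $x<X_1(y)<\infty$, and $\beta=y/X_2(y)$ where $L-x<X_2(y)<\infty$. Put $\beta=0$ elsewhere.

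**Lemma 3.2.** With $\mathcal E=E_0(w^1)+E_0(w^2)$,
$$E-\mathcal E=\int_\Omega\big((v_x-\beta)^2+v_y^2\big).$$
Under (G), this quantity is at most $C\log(2+\mathcal E)$.

*Proof.* The identity follows from $\int\beta^2=\mathcal E$ and $\int_0^{X_1(y)}v_x\,dx=-y$, with the analogous relation at the right wall.

For the bound, set
$$Y_j(y)=\min_{0\le y'\le y}\big(\min\{X_j(y'),L/2\}+y-y'\big).$$
The minimum exists because $X_j$ is lower semicontinuous. We have $0\le Y_j'\le1$, and $Y_j'=1$ almost everywhere on $\{Y_j<\min(X_j,L/2)\}$. Use the competitor that vanishes for $y\le0$ and otherwise equals
$$\max\Big\{y\Big(1-\frac x{Y_1(y)}\Big)_++y\Big(1-\frac{L-x}{Y_2(y)}\Big)_+,\ \frac\mu\kappa(y-\mu+\kappa)\Big\}.$$
Its energy is at most $\mathcal E+C+C\sum_j\int_0^\mu y^2Y_j'/Y_j$, and
$$\int_0^\mu y^2\frac{Y_j'}{Y_j}\,dy=\int_0^\mu2y\log\frac{Y_j(\mu)}{Y_j(y)}\,dy.$$
Finally, $Y_j(y)\ge\min\{X_j(y/2),L/2,y/2\}$ and $1/X_j(y)\le3\mathcal E/y^3$. So the last integral is at most $C\log(2+\mathcal E)$. ∎

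This bound does not involve the Lipschitz constant of $w$. We may therefore apply it and (3.6) to Lipschitz approximations of $\phi=\pm h\mathbf 1_{(a,L/2)}$, with $0<h\le\kappa/2$. Write $\bar w=\overline{w^1}$ and $\mathcal R=C\log(2+E+1/a)$. We obtain
$$\int_a^\infty\frac{\bar w^3-\max\{\bar w(a),\bar w-h\}^3}{3x^2}\,dx-\mathcal R\le h\int_a^{L/2}g\le\int_a^\infty\frac{(\bar w+h)^3-\bar w^3}{3x^2}\,dx+\mathcal R.\tag{3.8}$$
In particular,
$$\int_a^{L/2}g\le C/a+C\log(2+E).\tag{3.9}$$

## 4. Continuation in the energy space

The Dirichlet heat semigroup on an interval or a half-line satisfies, with an absolute constant,
$$\|\partial_xe^{t\partial_x^2}\phi\|_2\le\min\{\|\phi_x\|_2,\ Ct^{-3/4}\|\phi\|_1\}.\tag{4.1}$$
With (3.5), Duhamel's formula shows that, as long as (G) holds,
$$N(s)\le m,\ m\ge1\quad\Longrightarrow\quad N\le4m\ \text{ on }[s,s+cm^{-2}].\tag{4.2}$$

**Lemma 4.1.** Let $u$ be bounded and continuous on $\mathbb R\times[-1,0]$, with $u_t-u_{xx}=-P_x$. Let $0\le\gamma<1$ and $0<h\le1$. If $|P(x,t)-P_0(t)|\le B(h+|x|+|t|^{1/2})^\gamma$ for some function $P_0$, then
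$$|u(h,0)+u(-h,0)-2u(0,0)|\le C_\gamma(B+\|u\|_\infty)h^{1+\gamma}.$$

*Proof.* Use Duhamel's formula from time $-1$. The free term is smooth. The second difference of the $x$-derivative of the heat kernel at time $\tau$ has mean zero. Its absolute value, integrated against $(h+|x|+\sqrt\tau)^\gamma$, is at most $Ch^\gamma\tau^{-1/2}$ for $\tau\le h^2$ and at most $Ch^2\tau^{(\gamma-3)/2}$ for $\tau\ge h^2$. Integrate in $\tau$. ∎

**Proposition 4.2.** Suppose that (G) and $N\le M$ hold on $[t_0,t_1)$. For $t_0+\tau\le t<t_1$, the functions $w(t)$ lie in a compact subset of $W^2_q$ depending only on $M$, $\kappa$ and $\tau>0$.

*Proof.* Each use of parabolic smoothing below costs a fixed fraction of $\tau$. Extend $w$ and $g$ oddly and $2L$-periodically. By (3.5), Duhamel's formula and Lemma 4.1,
$$\|w_x\|_4\le C,\qquad|w(x+h)+w(x-h)-2w(x)|\le2K|h|.\tag{4.3}$$

*Decay of the field energy.* Centre balls $B_r$, $r\le1$, at $(x_0,w(x_0))$, where $x_0\in[0,L]$. If $d>K|h|$, one of the two points $(x_0\pm h,w(x_0)-d)$ lies below the extended graph. Thus $\Omega\cap\partial B_r$ has length at most $2\pi(1-\theta)r$, with $\theta=\theta(K)>0$.

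Let $D(r)$ and $\tilde D(r)$ be the Dirichlet integrals of $v$ and $\tilde v$ over $\Omega\cap B_r$. By (4.3), $\tilde D\le Cr^{3/2}$. Test $\Delta v=0$ with $v-\tilde v$, which vanishes on $\partial\Omega$, and apply Wirtinger's inequality on each arc:
$$D\le(1-\theta)r\Big(D'+2\sqrt{D'\tilde D'}\Big)+\sqrt{D\tilde D}.$$
Young's inequality gives $(1+\gamma)D\le rD'+C(r\tilde D)'$ for some $\gamma\in(0,1/2)$. Multiplying by $r^{-2-\gamma}$ and integrating up to $1$ yields $D(r)\le Cr^{1+\gamma}$.

*Hölder continuity of the slope.* By (3.4) with a cutoff, the integral of $g\,dx$ over the part of the graph in $B_r$ is at most $Cr^\gamma$. Since $w$ is bounded in $C^{1/2}$, we get $\int_{|x-x_0|<h}|g|\le Ch^{\gamma/2}$. Lemma 4.1 now bounds $w$ in $C^{1,\nu}$ for some $\nu>0$.

*Hölder continuity of the force.* The domain $\Omega$ lies in a sector with vertex $0$ and opening uniformly below $\pi$. The harmonic function $\hat v=v-y+w_x(0)x$ is $O(\rho^{1+\nu})$ on $\partial\Omega$, where $\rho=|(x,y)|$. Decrease $\nu$ and compare with $C\rho^{1+\nu}\cos((1+\nu)\vartheta)$, measuring $\vartheta$ from the bisector. This gives $|\hat v|\le C\rho^{1+\nu}$ in $\Omega$.

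Apply the boundary $C^{1,\nu}$ estimate [8, §8.11] on balls of radius $cx_0$ about $(x_0,w(x_0))$. It gives $|\nabla\hat v|\le Cx_0^\nu$ and $[\nabla\hat v]_\nu\le C$ there. The other end is identical, so $g$ is bounded in $C^\nu[0,L]$.

Thus $g$ is bounded in $W^\sigma_q$ for some $\sigma\in(0,1/q)$. Semigroup smoothing bounds $w$ in $W_q^{2+\sigma/2}$. ∎

**Proof of Theorem 2.** Suppose that $T=\infty$. The function $3w/4$ satisfies (G) with $\kappa=\mu/4$. So Lemmas 3.1 and 3.2 give, with constants independent of the gap,
$$\int gw\ge4\big(E(w)-E(3w/4)\big)\ge\tfrac{37}{16}E-C\log(2+E).$$
As in Levine's energy method [9], it follows that
$$\int ww_t\ge2\Lambda+E/4-C.\tag{4.4}$$
The function $w$ is bounded, since $\min w(0)\le w<\mu$. Hence the nondecreasing function $\Lambda$ is bounded, and $\int_0^\infty\|w_t\|_2^2<\infty$.

Choose $t_n\to\infty$ with $\|w_t(t_n)\|_2\le1$. By (4.4), $E$ and $N$ are bounded at these times. So the points where $w(t_n)\ge\mu/2$ stay away from $0$ and $L$. The function $w_x-\int_0^xw_t$ is nonincreasing and bounded in $L_2$, so $w_x(t_n)$ is locally bounded in $(0,L)$. Now (3.1) gives $w(t_n)\le\mu-2\kappa$ for some $\kappa>0$.

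By (4.2) and Duhamel's formula, (G) and a bound on $N$ persist on $[t_n,t_n+2\tau]$ for a fixed $\tau>0$. Choose $t_n'\in[t_n+\tau,t_n+2\tau)$ with $\|w_t(t_n')\|_2\to0$. By Proposition 4.2, a subsequence of $w(t_n')$ converges in $W^2_q$ to a steady state.

The second assertion follows from Theorem 1(a). ∎

## 5. Blow-up limits

For bounded $u$ on $[0,\infty)$, put
$$H(x)=\int_x^\infty\frac{\bar u(s)^2}{s^2}\,ds,\qquad Q(x)=\int_x^\infty\frac{2(\bar u(s)^3-\bar u(x)^3)}{3s^3}\,ds,$$
and let $b(x)=\sup\{s:\bar u(s)=\bar u(x)\}\in[x,\infty]$.

**Lemma 5.1.** Let $w_n\in W^2_q$ satisfy (G), with $\delta_n\to0$ and $\delta_nN(w_n)\le C$. Suppose that $u_n^j=w_n^j(\delta_n\cdot)\to u^j$ locally uniformly. Then
$$\delta_nE(w_n)\to E_0(u^1)+E_0(u^2).\tag{5.1}$$
For $j=1$, and symmetrically for $j=2$, the functions $P_n(x)=\delta_n\int_{\delta_nx}^{L/2}g_n$ are uniformly bounded and satisfy
$$H(b(x))\le\liminf P_n(x)\le\limsup P_n(x)\le H(x),\qquad P_n'\,(u_n^j)'\to Q'\ \text{ in }\mathcal D'(0,\infty).$$
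Here $H,Q,b$ are those of $u^j$.

*Proof.* Boundedness follows from (3.5), which also gives $\delta_n\log(2+E)\to0$. Lemma 3.2 and dominated convergence give (5.1), because $\bar u_n^j\le C\min\{\sqrt x,1\}$. For the bounds on $P_n$, multiply (3.8) by $\delta_n/h$, let $n\to\infty$, and then let $h\to0$.

In (3.3), Lemma 3.2 allows us to replace $v_x^2-v_y^2$ by $\beta^2$, with an $L_1$ error $o(1/\delta_n)$. For $x<L/2$, the integral $\int\beta^2dy$ is the function $Q$ of $w_n^1$. Rescaling gives the last claim. ∎

**Lemma 5.2.** Under (G), if $N$ is large enough and $E\ge N/3$, then $\|w_{xx}+g\|_2^2\ge cN^3$.

*Proof.* Otherwise, rescale a sequence of counterexamples with $\delta_n=1/N(w_n)\to0$. By (5.1), one of the two limits, say $u$, has $E_0(u)>0$. Also $u_n''-P_n'\to0$ in $L_2$.

By Helly's theorem, along a subsequence $P_n\to P$ and $u_n'\to u'$ almost everywhere and locally boundedly. Thus $u'-P$ is constant. The constant is zero because $u'\in L_2$ and $P(\infty)=0$. Multiplying $u_n''-P_n'$ by $u_n'$ shows that $u'^2/2-Q$ is constant. So $P=u'\ge0$ is continuous.

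Where $P>0$ we have $b(x)=x$, and hence $P=H\ge u^2/x$. Therefore $P$ never reaches zero, and $u'\ge u^2/x$ everywhere. This contradicts the boundedness of $u$. ∎

**Lemma 5.3.** There is $\Lambda_0$ with the following property. Suppose that (G) holds from time $t_0$ to time $t$, that $\Lambda(t_0)\ge\Lambda_0$, and that $N(t_0)\le B\Lambda(t_0)$. Then, with constants depending also on $B$,
$$N\asymp E\asymp\Lambda,\qquad E(s)^{-2}\asymp E(t)^{-2}+t-s\qquad(t_0\le s\le t).\tag{5.2}$$

*Proof.* We have $N\le2E$ and $\Lambda_0\le\Lambda\le E\le C(1+N)$. Lemma 5.2 and (3.7) give $\Lambda'\ge cN^3\ge c\Lambda^3$.

If $m=N(t)>5N(t_0)$, then (4.2) shows that $t-cm^{-2}\ge t_0$ and that $N\ge m/5$ on $[t-cm^{-2},t]$. Thus $\Lambda(t)-\Lambda(t_0)\ge cm$. This proves the first comparison.

Integrating $\Lambda'\ge c\Lambda^3$ gives the lower bound for $E(s)^{-2}$. The upper bound follows from (4.2). ∎

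**Proof of Theorem 1(c).** If $T<\infty$ and (G) holds, then $N$ is unbounded by Proposition 4.2. Whenever $N$ is large, $E\ge N/2+\Lambda(0)\ge N/3$. The argument just given therefore shows that $\Lambda\to\infty$. So Lemma 5.3 applies near $T$. Letting $t\uparrow T$ in (5.2) gives $N(s)\asymp E(s)\asymp(T-s)^{-1/2}$. ∎

**Definition.** $\mathcal A_M$ is the set of continuous $u:[0,\infty)\times(-\infty,-1]\to[0,M]$ with $u(0,t)=0$ such that:

- **(A1)** $\|u_x(t)\|_2^2+\int_{-\infty}^t\|u_t\|_2^2\le M|t|^{-1/2}$;
- **(A2)** $u_t=u_{xx}-P_x$, where $P$ is nonincreasing in $x$ and $H(b)\le P\le H$ almost everywhere;
- **(A3)** $u_tu_x=(u_x^2/2-Q)_x$.

The equations hold in distributions, and $H,Q,b$ are formed at each time. Every $u\in\mathcal A_M$ is a supersolution of the heat equation. The class is invariant under $u\mapsto u(\rho x,\rho^2t)$ for $\rho\ge1$.

Hardy's inequality bounds $H$, and hence $P$. Extend $u$ oddly and $P$ evenly. Duhamel's formula then bounds $u$, and hence $\bar u$, in the parabolic Hölder class $C^{3/4}$. Since $\bar u\le Cx^{3/4}$, direct integration bounds $H$ in the parabolic class $C^{1/2}$.

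**Lemma 5.4.** $\mathcal A_M$ is compact for locally uniform convergence.

Moreover, let solutions $w_n$ satisfy the hypotheses of Lemma 5.3 up to times $t_n$, with uniform constants, and let $\delta_n\asymp1/E(w_n(t_n))\to0$. Then a subsequence of
$$u_n(x,t)=w_n^j\big(\delta_nx,\ t_n+\delta_n^2(t+1)\big)\tag{5.3}$$
converges locally uniformly, and $\partial_xu_n$ converges in $L_{2,\rm loc}$. The limit satisfies (A1)–(A3) on its time interval, with a uniform $M$.

*Proof.* For (5.3), the bound (A1) on $0<x<L/(2\delta_n)$ follows from (5.2) and (3.7). In both situations, (A1) gives equicontinuity and weak convergence of the time derivatives.

The second $x$-derivatives are locally bounded measures in space-time. Integrating $\iint\chi\,|\partial_x(u_n-u_{n'})|^2$ by parts, for a cutoff $\chi$, gives strong local convergence of $\partial_xu_n$, up to $x=0$.

Take a weak-* limit of $P_n$. For (5.3), Lemma 5.1 gives (A2) and (A3). For sequences in $\mathcal A_M$, use $H_n\to H$, $Q_n\to Q$ and $\limsup b_n\le b$. ∎

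The limits of (5.3) used below are nonnegative, because $w\ge-\|w_x(\cdot,0)\|_\infty\min\{x,L-x\}$ by comparison.

## 6. A singularity at a wall has height at least $A$

### Regular points

For $u\in\mathcal A_M$ and $z=(x,t)$, let $\ell(z)$ be the minimum of $1$ and the length of the interval $\{x':\bar u(x',t)=\bar u(z)\}$. Neighbourhoods are relative to the domain of $u$, and $|z-z'|$ is the parabolic distance.

On an open set where $\ell=0$, we have $u=\bar u$ and $P=H$, so (1.4) holds. There $u$ is smooth up to $x=0$, with locally uniform bounds. Indeed, $P\in C^{1/2}$ gives $u_x\in C^{1/2}$, and Schauder estimates then apply repeatedly, using $u/x=\int_0^1u_x(\theta x,t)\,d\theta$.

Call $z$ *regular* if $\ell=0$ near $z$ and $u_x(z)>0$.

**Lemma 6.1.** Let $u_n\to u$ in $\mathcal A_M$ and $z_0=(x_0,t_0)$. Suppose that, for some $m,d>0$,
$$\frac{u(x,t_0)-u(z_0)}{x-x_0}\ge m\qquad(0\le x\le x_0+d,\ x\ne x_0).\tag{6.1}$$
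Then a fixed neighbourhood of $z_0$ is regular for $u$ and for all $u_n$ with $n$ large, and the convergence is smooth there. Every regular point satisfies (6.1).

*Proof.* The last assertion is clear. The function $\bar u$ also satisfies (6.1). Together with the Hölder bound, this gives $K$ and $\sigma_n\to0$ such that
$$\ell_n(z)\le K|z-z_0|^{1/2}+\sigma_n\quad\text{for all }z.$$

Suppose that $\ell_n(z_n')>0$ along a subsequence, with $z_n'\to z_0$. Choose $z_n$ at which $\ell_n(z)-2K|z-z_n'|^{1/2}$ is at least half its supremum. Then $z_n\to z_0$, $0<l_n:=\ell_n(z_n)\to0$, and
$$\ell_n(z)\le2l_n+2K|z-z_n|^{1/2}.$$
By (A2), $|P_n-H_n|\le C\ell_n^{1/2}$. Hence
$$|P_n(z)-H_n(z_n)|\le C(l_n+|z-z_n|)^{1/4}.$$

Work at the time of $z_n$, and let $[a_n,a_n+l_n]$ be the level interval of $\bar u_n$ through $z_n$. The function $u_n$ takes the same value at both its ends. So $S_n(h)=(u_n(a_n+h)-u_n(a_n))/h$ vanishes at $h=l_n$. Lemma 4.1 gives $|S_n(2h)-S_n(h)|\le Ch^{1/4}$ for $l_n\le h\le1$. Summing, $S_n(h)\le Ch^{1/4}$ whenever $h=2^il_n\le1$.

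Take such an $h$ in $[\rho,2\rho]$ and let $n\to\infty$. We get $m\le C\rho^{1/4}$, which is false for small $\rho$.

So $\ell_n=0$ on a fixed neighbourhood for large $n$. The same applies to the constant sequence $u$. Smooth convergence and $u_x(z_0)\ge m$ complete the proof. ∎

### Sliding

Write $u(x,t)=U(\xi,\tau)$ with $\xi=x/\sqrt{-t}$ and $\tau=-\log(-t)\le0$. Scaling becomes a backward shift in $\tau$. Put
$$r=\xi U_\xi,\qquad\mathcal D=\partial_\tau-\partial_\xi^2+(\xi/2+2/\xi)\partial_\xi.$$
Where (1.4) holds, differentiation shows that $J=r-F(U)$ satisfies
$$
\begin{aligned}
\xi^2\mathcal DJ&=F''r^2-F'(U^2+2r)+2r+2Ur-2U^2\\
&=\mathcal N[F](U)+\big(F''(r+F)-2F'+2+2U\big)J,
\end{aligned}\tag{6.2}
$$
where
$$\mathcal N[F](y)=F^2F''-2FF'+2F-y^2(F'-2F/y+2).$$
Since $Z_s(x/\sqrt{1-st})$ solves (1.4), we have $\mathcal N[f_s]=0$.

**Proposition 6.2.** Let $\mathcal F\subset\mathcal A_M$ be compact and invariant under backward shifts, with $0\notin\mathcal F$. For every $U\in\mathcal F$, all points with $U<A$ are regular and satisfy $r\ge f(U)$. Moreover, $U\ge W(c\xi)$ with $c=c(\mathcal F)>0$.

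*Proof.* By invariance, any sequence of points can be shifted to $\tau=0$. Thus compactness and Lemma 6.1 give uniformity in $U$ and $\tau$ on bounded $\xi$-intervals. We also use
$$\inf_{\xi\ge R,\ \tau\le0}U=\inf_{\tau\le0}U(R,\tau).\tag{6.3}$$
To see this, apply the minimum principle to $u+\sigma x$ on the bounded region $R\sqrt{-t}\le x\le M/\sigma$, and let $\sigma\to0$.

*Step 1: near the wall.* By the strong minimum principle and Hopf's lemma, $u>0$ for $x>0$, and (6.1) holds at $x_0=0$. So a uniform strip $\xi\le\xi_0$ is regular, with $U_\xi\ge c$. By (6.3), $U\ge c\min\{\xi,1\}$. At $\xi=0$ the equation gives $U_{\xi\xi}=-U_\xi^2$. Hence, uniformly in the strip,
$$r=U-U^2/2+O(U^3).\tag{6.4}$$

For $s\le s_*$, consider the statement

> $(\Pi_s)$: for all $U\in\mathcal F$, every point with $U<V_s$ is regular and satisfies $r\ge f_s(U)$.

It holds for very negative $s$, by (6.4) and Lemma 2.1, which also gives $V_s\to0$ as $s\to-\infty$. It is closed in $s\le s_*$. We show that it is open for $s<s_*$. Assume $(\Pi_s)$ and put $V=V_s$.

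*Step 2: the solution rises above $V$.* At regular points $U=\bar U$, so $\{U(\cdot,\tau)<V\}$ is an interval $[0,X(\tau))$. Since $Z_s$ reaches $V$ at finite $x$, we have $\int^Vdy/f_s<\infty$. The inequality $r\ge f_s(U)$ therefore shows that $X\le R$ uniformly, and that the level curves below $V$ converge uniformly to $X$. In particular, $X$ is continuous.

Suppose that $U(R+1,\tau_0)=V$. The strong minimum principle gives $U\equiv V$ for $\xi\ge X(\tau)$, $\tau\le\tau_0$. For almost every such time, (A1)–(A3) show that $u_x-P$ and $u_x^2$ are continuous in $x$. Since $u_x\ge0$, $P$ is continuous too.

On the flat part, $P$ is constant by (A2), hence zero. To its left, $P=H$, which has a positive limit at the junction. This is a contradiction. By compactness and (6.3),
$$U\ge V+c\quad\text{for }\xi\ge R+1.\tag{6.5}$$

*Step 3: the level $V$ is regular.* Near $V$ we have $f_s(y)\asymp\sqrt{V-y}$. Choose $\eta<V/2$ with $f_s(V-\eta)>3\eta$. On $[0,R+1]$, put
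$$\tilde U=U-\sigma e^{(R+1)\xi},\qquad J_h=\xi\tilde U_\xi-3(h-\tilde U).$$
The function $\tilde U$ is a strict supersolution for $\partial_\tau-\partial_\xi^2+\frac\xi2\partial_\xi$. For small $\sigma>0$, the following hold:

- $\tilde U(R+1,\tau)>V$.
- Points with $\tilde U\le V-\eta$ are regular and have $\tilde U_\xi>0$.
- $J_h>0$ where $\tilde U=V-\eta$, for every $h\le V$.
- At regular points with $\tilde U\ge V-\eta$, (6.2) gives $\xi^2\mathcal DJ_h\ge U^2-C\sigma>0$.

We claim that, for each $h\in[V-\eta,V]$, all points with $V-\eta\le\tilde U\le h$ are regular and have $J_h>0$. This holds at $h=V-\eta$ and is open in $h$. Assume it for all smaller values than $h$.

Then $\tilde U_\xi>0$ on $\{\tilde U<h\}$, so at each time this set is an interval $[0,Y(\tau))$. Because of the exponential term in $\tilde U$, condition (6.1) holds for $U$ at $Y$. So $Y$ is regular. On $\{V-\eta\le\tilde U<h\}$ we have $J_h\ge0$, and $\mathcal DJ_h>0$ makes this inequality strict.

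Suppose that $J_h=0$ at $Y$, that is, $\tilde U_\xi=0$. Since $\tilde U<h$ on the left and $\tilde U\ge h$ on the right, we have $\tilde U_{\xi\xi}=0$ and $\tilde U_{\xi\xi\xi}\ge0$. Thus $\partial_\xi J_h=0$ and $\partial_\xi^2J_h\ge0$. The supersolution property gives $\tilde U_\tau>0$. So slightly earlier points with the same $\xi$ lie in $\{\tilde U<h\}$, and $\partial_\tau J_h\le0$. This contradicts $\mathcal DJ_h>0$.

Hence $\tilde U_\xi>0$ at $Y$, and $Y$ is continuous. The strict supersolution $\tilde U$ cannot attain its minimum $h$ in $\xi>Y$. This proves the claim. Taking $h=V$ and using (6.5), all points with $U\le V$ are regular.

*Step 4: openness.* By compactness and (6.5), there is $V'>V$ such that $\{U\le V'\}$ is regular, lies in $\xi\le R+1$, and has $U_\xi\ge c$. Extend each $f_{s'}$ by zero beyond $V_{s'}$.

The function $r-f_s(U)$ is positive near the level $V$. By (6.2) and the strong maximum principle, it is positive wherever $0<U\le V'$. So for each small $y_0>0$ and all $s'$ close to $s$, the function $J=r-f_{s'}(U)$ is positive on $\{y_0\le U\le V'\}$.

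On $\{U\le y_0\}$ we have $J=O(\xi^2)$ and $\mathcal DJ=aJ$ with $|a|\le C/\xi$, uniformly for $s'$ near $s$. If $y_0$ is small, then $(\mathcal D-a)\xi\ge2/\xi-C>0$ there. So $J/\xi$ has no negative minimum over the compact family, and $J\ge0$. This proves $(\Pi_{s'})$.

Consequently $(\Pi_{s_*})$ holds. It says that $W^{-1}(U)/\xi$ is nondecreasing while $U<A$. Since $U_\xi(0,\tau)\ge c$, the last assertion follows. ∎

**Proof of Theorem 1(a).** Suppose that $T<\infty$ and (G) holds. Let $\mathcal P$ be the set of limits $(u^1,u^2)$ of the pairs $w^j(\delta_nx,T+\delta_n^2t)$, $j=1,2$, as $\delta_n\to0$. By §5, it is a nonempty compact invariant subset of $\mathcal A_M^2$ for some $M$. By (5.1) and $E\asymp(T-t)^{-1/2}$, it does not contain $(0,0)$.

If no first component is zero, let $\mathcal F$ be the set of first components. Otherwise let $\mathcal F=\{u:(0,u)\in\mathcal P\}$. In either case $\mathcal F$ is nonempty and Proposition 6.2 applies. It gives $A\le\sup u\le\mu-\kappa$, so $\mu>A$. ∎

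## 7. Rigidity near the profile

**Proposition 7.1.** For each $M$ there is $\eta>0$ with the following property. Let $u\in\mathcal A_M$ satisfy
$$\int_{t_1}^{t_2}\|u_t\|_2^2\le\Big[E_0(u)-\tfrac12\|u_x\|_2^2\Big]_{t_1}^{t_2}\tag{7.1}$$
for almost every $t_1$ and all $t_2>t_1$. Suppose that for each $\tau\le0$ there is $d\in[1/M,M]$ with
$$|U(d\xi,\tau)-W(\xi)|\le\eta\qquad(0\le\xi\le1/\eta).\tag{7.2}$$
Then $u=W(x/\sqrt{t_*-t})$ for some $t_*>-1$.

*Proof.* Constants here depend only on $M$. For small $\eta$, we have $c_0\le U(1,\tau)\le A-c_0$ for all $\tau$. Apply Proposition 6.2 to the compact family of all members of $\mathcal A_M$ with this property.

Let $K_*\le\infty$ be the infimum of all $\xi$ for which $U(\xi,\tau)\ge A$ at some time. By (7.2), $K_*\to\infty$ as $\eta\to0$. Fix a large finite $K\le K_*$. Equation (1.4) holds for $\xi<K$. The bound $U\ge W(c\xi)$ and interior estimates give
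$$|A-U|+|U_\xi|+|t\,u_t|\le C\xi^{-2}\qquad(1\le\xi\le K/2).\tag{7.3}$$

*Step 1: the core is almost exactly self-similar.* For $1<\theta\le2$, put $F_\theta(y)=\theta f(y/\theta)$. These functions increase with $\theta$. Scaling the identity $\mathcal N[f]=0$ gives
$$\mathcal N[F_\theta](y)=-(1-1/\theta)\,y^2p(y/\theta)<0.$$

We have $r\le F_2(U)$ on $[0,K/2]$. This follows from (6.4) near $0$ and from (7.3) for large $\xi$. On the remaining fixed interval it follows from (7.2) and interpolation, once $\eta$ is small.

Let $\Psi=e^{B(\xi-K/2)}$, with $B\ge1$ to be chosen. Let $\theta\ge1$ be least such that $r\le F_\theta(U)+\Psi$ on $[0,K/2]$ for all $\tau$. If $\theta>1$, equality is attained by some limit of shifts of $U$. It is not attained at $\xi=0$ or $\xi=K/2$. By (6.2) and Lemma 2.1, at the contact point
$$0\le\xi^{-2}\mathcal N[F_\theta](U)+\big(C/\xi-B(\xi/2+2/\xi-B)\big)\Psi,$$
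with $C$ independent of $B$. Fix $B\ge C$. Then the contact point lies in $(1/B,2B)$, where the inequality gives $\theta-1\le Ce^{-K/2}$. Therefore
$$0\le r-f(U)\le Ce^{-K/4}\qquad(\xi\le K/4).\tag{7.4}$$

If $K_*=\infty$, then $r=f(U)$. So $u=W(x/d(t))$, and (1.4) gives $(d^2)'=-1$, as required.

Suppose instead that $K=K_*<\infty$. After a shift, we may assume $u(x,-1)\ge A$ for $x\ge2K$. We derive incompatible bounds on
$$I=\int_{-10}^{-1}\int_{K/2}^\infty u_t^2.$$
Below, $o(\cdot)$ refers to $K\to\infty$.

*Step 2: $I\ge c/K$.* By (7.4), $|f'|\le2$ and Gronwall's inequality,
$$U(\xi,\tau)=W(\xi/d(\tau))+O(K^2e^{-K/4})\qquad(1\le\xi\le K/4),\tag{7.5}$$
with $d(\tau)\asymp1$. Put $S=256$. For some $a\asymp1$, the function
$$h=A-u-\frac{a-A^2(t+S)}{x^2}$$
is therefore $o(K^{-2})$ on $[K/8,4K]\times\{-S\}$. At points of $[K/8,4K]\times[-S,-1]$ where $u<A$, we have
$$|h|\le CK^{-2},\qquad|h_t-h_{xx}|\le CK^{-4}.$$

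Apply the maximum principle on $[K/8,K]\times[-S,-1]$, with the barrier $CK^{-2}e^{t+S}(e^{K/8-x}+e^{x-K})$ for the lateral sides. It gives $h(K/4,-1)=o(K^{-2})$. By (7.5), $A-u(K/4,-1)\ge cK^{-2}$. Hence
$$a-A^2(t+S)\ge c\qquad(t\le-1).\tag{7.6}$$

For $x\in[2K,4K]$, let $t(x)$ be the first time at which $u(x,t)=A$. This function is nonincreasing, and $-x^2/K^2\le t(x)\le-1$. Put $\nu=K/32$. By the rising sun lemma, there is a set of points $x_0\in[2K,3K]$, of measure at least $K/2$, such that
$$t(x_0)-t(x)\le(x-x_0)/\nu\qquad(x_0<x\le4K).$$
Fix such an $x_0$ and put $t_0=t(x_0)\ge-9$. Then $u<A$ in the region
$$-S<t<t_0,\qquad K/8<x<\min\{4K,\ x_0+\nu(t_0-t)\}.$$
Use barriers as before for the vertical sides. For the slanted side, use the caloric function $CK^{-2}e^{\nu(x-x_0)+\nu^2(t-t_0)}$. We obtain
$$|h(x_0,t_0-\Delta)|\le K^{-2}\big(o(1)+Ce^{-\nu^2\Delta}\big).$$
Take $\Delta=C_1K^{-2}$ with $C_1$ large. By (7.6), $u(x_0,\cdot)$ rises by at least $cK^{-2}$ during $[t_0-\Delta,t_0]$. Thus $\int u_t(x_0,t)^2dt\ge cK^{-2}$. Integrating in $x_0$ gives $I\ge c/K$.

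*Step 3: $I\le CK^{-3/2}$.* Let $\chi$ be smooth, zero on $[0,1/16]$ and one on $[1/8,\infty)$. Put $\hat u=\chi(\xi/K)(u-A)$. By (7.3) and $P\le M^2/x$, the measure $\hat u_t-\hat u_{xx}$ has mass at most $C/(K\sqrt{-t})$ at time $t$. Also $\|\hat u_x(t)\|_2\to0$ as $t\to-\infty$. By (4.1),
$$\|\hat u_x(t)\|_2\le\frac CK\int_{-\infty}^t(t-s)^{-3/4}|s|^{-1/2}ds\le\frac CK.$$
For $t\ge-11$ and $x\ge K/2$, it follows that $|\bar u-A|\le C\sqrt x/K$. Consequently
$$\int_{K/2}^\infty\Big(u_x^2+\frac{|\bar u^3-A^3|}{x^2}\Big)dx\le CK^{-3/2}.\tag{7.7}$$

Use (7.1) with $t_1\in(-11,-10)$ and $t_2=-1$. Subtract the classical energy identity for (1.4) on $[0,K/2]$. Its boundary flux $u_xu_t$ is $O(K^{-4})$ by (7.3). Now (7.7) gives $I\le CK^{-3/2}$.

Steps 2 and 3 contradict each other for large $K$, that is, for small $\eta$. ∎

## 8. Proof of Theorem 1(b)

Put $A'=\alpha\mu\in(A,\mu)$ and $\kappa=\mu-A'$. Let $\mathcal O_n$ be the set of admissible data that are symmetric about $L/2$ and at $C^1$-distance less than $1/n$ from
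$$W\big(nx(L-x)/L\big).$$
We show that $\mathcal O_n$ has the required properties for large $n$.

Uniformly over $\mathcal O_n$, the derivative of $w^1(x/n,0)$ converges to $W'$ in $L_2(0,\infty)$. Multiplying (1.3) by $\xi W'$ gives
$$E_0(W)-\tfrac12\|W'\|_2^2=\tfrac12\|\xi W'\|_2^2>0.$$
So (5.1) gives $\Lambda(0)\asymp N(0)\asymp n$. Define $\delta(t)=2E_0(W)/E(t)$, so that $n\delta(0)\to1$. As long as $w\le A'$, Lemma 5.3 gives, uniformly in large $n$,
$$\delta(s)^2\asymp\delta(t)^2+t-s\qquad(s\le t).\tag{8.1}$$
In particular, such times satisfy $t\le Cn^{-2}$.

Fix $M$ large in terms of these constants, and then fix $\eta$ small enough for Proposition 7.1. Call $t<T$ *good* if on $[0,t]$ we have
$$w\le A',\qquad\rho(s):=\max_{x\le1/\eta}|w(\delta(s)x,s)-W(x)|\le\eta.$$
Time $0$ is good for large $n$. We improve both inequalities at good times.

*Step 1: the height.* Let $\hat w$ solve the heat equation with zero data and with source $g$ restricted to the outer region $\min\{x,L-x\}>\delta(s)/\eta$. The function $w-\hat w$ is caloric in that region. The maximum principle gives $w\le A+\eta+1/n+\hat w$ everywhere.

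The Dirichlet heat kernel on $(0,L)$ is bounded by that of the half-line, and hence by
$$C(t-s)^{-1/2}\min\{x/x',\,x'/x\}.$$
Split the source in the left half into the pieces $2^j\le x'<2^{j+1}$. By (3.9), such a piece has mass at most $C2^{-j}+C\log(2+E(s))$. By (8.1), it is present only when $t-s\le C\eta^24^j$, and $E(s)\le C(t-s)^{-1/2}$. Summing over $j$, and treating the right half symmetrically,
$$\hat w(x,t)\le C\eta+C\int_0^{Cn^{-2}}s^{-1/2}|\log s|\,ds.$$
The constants do not depend on $\eta$. After decreasing $\eta$ and taking $n$ large, we have $w<A'$ at all good times.

*Step 2: the profile.* Take solutions with data in $\mathcal O_{n_i}$ and good times $t_i$. Put $\delta_i=\delta(t_i)$ and $\sigma_i=t_i/\delta_i^2$. Assume that $n_i\to\infty$ or $\sigma_i\to\infty$. We claim that the rescalings (5.3) satisfy
$$u_i\longrightarrow W(x/\sqrt{-t}).\tag{8.2}$$

Pass to a subsequence with $u_i\to u$ and $\sigma_i\to\sigma\in[0,\infty]$. If $\sigma<\infty$, the initial profiles converge to $W(x/d)$, with $d^2\asymp1+\sigma$, and their derivatives converge in $L_2$. In that case, extend $u$ to $t<-1-\sigma$ by the exact solution $W(x/\sqrt{d^2-1-\sigma-t})$. In both cases $u\in\mathcal A_M$, and (7.2) holds by (8.1).

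To prove (7.1), we check that no part of $\|\partial_xu_i\|_2$ escapes to infinity. Multiply the rescaled solution on $(0,L/\delta_i)$ by a cutoff that vanishes within distance $R$ of the walls and equals one beyond distance $2R$. By (3.9) and (A1), the resulting source has $L_1$-norm at most $CR^{-1/2}+o(1)$. Hence (4.1) shows that
$$\Theta(t)=\lim_{R\to\infty}\limsup_{i\to\infty}\|\partial_xu_i(t)\|_{L_2(R,\infty)}$$
is nonincreasing. If $\sigma=\infty$, it tends to zero as $t\to-\infty$ by (A1). If $\sigma<\infty$, start the same estimate at the initial times, where the tails are uniformly small. In both cases $\Theta\equiv0$.

With Lemma 5.4, this gives $\partial_xu_i(t)\to u_x(t)$ in $L_2(0,\infty)$ for almost every $t$, along a subsequence. Now (3.7), symmetry, (5.1) and lower semicontinuity give (7.1). The inequality also holds across the junction with the exact solution, because the initial energies converge.

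Proposition 7.1 gives $u=W(x/\sqrt{t_*-t})$. The definition of $\delta$ gives $E_0(u(\cdot,-1))=E_0(W)$, so $t_*=0$. This proves (8.2).

*Step 3: conclusion.* By (8.2), $\rho\le\eta/2$ at all good times once $n$ is large. With Step 1 and continuity, every $t<T$ is good. Thus $T\le Cn^{-2}$ and $w\le A'$ up to time $T$.

Fix one such solution. By Theorem 1(c), $\delta(t)\to0$ as $t\uparrow T$. So (8.2) applies to every sequence $t_i\uparrow T$, and $w(\delta(t)\,\cdot,t)\to W$. With (5.1), it also gives
$$\delta\big(t-\theta\delta(t)^2\big)^2=(1+\theta+o(1))\,\delta(t)^2,$$
uniformly for $0\le\theta\le1$. Sum these increments backwards from $t'$ to $t$, and let $t'\uparrow T$. This yields $\delta(t)^2/(T-t)\to1$. Returning to the original variables completes the proof. ∎

## References

1. H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, *Bol. Soc. Brasil. Mat.* 22 (1991), 1–37.
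2. J. Escher, Ph. Laurençot, Ch. Walker, Finite time singularity in a free boundary problem modeling MEMS, *C. R. Math.* 351 (2013), 807–812.
3. J. Escher, Ph. Laurençot, Ch. Walker, A parabolic free boundary problem modeling electrostatic MEMS, *Arch. Ration. Mech. Anal.* 211 (2014), 389–417; arXiv:1211.5973.
4. S. Filippas, A. Tertikas, On similarity solutions of a heat equation with a nonhomogeneous nonlinearity, *J. Differential Equations* 165 (2000), 468–492.
5. A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, *Indiana Univ. Math. J.* 34 (1985), 425–447.
6. N. Ghoussoub, Y. Guo, On the partial differential equations of electrostatic MEMS devices II: dynamic case, *NoDEA* 15 (2008), 115–145.
7. Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, *Comm. Pure Appl. Math.* 38 (1985), 297–319.
8. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
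9. H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$, *Arch. Ration. Mech. Anal.* 51 (1973), 371–386.
10. Ph. Laurençot, Ch. Walker, A free boundary problem modeling electrostatic MEMS: I. Linear bending effects, *Math. Ann.* 360 (2014), 307–349.
11. Ph. Laurençot, Ch. Walker, Some singular equations modeling MEMS, *Bull. Amer. Math. Soc.* 54 (2017), 437–479.
12. Ph. Laurençot, Ch. Walker, Finite time singularity in a MEMS model revisited, *Z. Anal. Anwend.* 37 (2018), 209–219.
13. Ph. Laurençot, Ch. Walker, Touchdown is the only finite time singularity in a three-dimensional MEMS model, *Ann. Math. Blaise Pascal* 27 (2020), 65–81.
14. L. S. Schmitz, Dynamical behaviour of a soap film bridge driven by an electrostatic force, arXiv:2408.05461.
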